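\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\WT}[1]{\widetilde{#1}}

\begin{document}

\title[Lagrangian matrix factorizations via closed geodesics]{Lagrangian matrix factorizations of plane curve singularities via closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

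\begin{abstract}
Cho, Choa and Jeong realized the indecomposable matrix factorizations of ADE curve singularities by Lagrangians in a quotient of a Milnor fiber. They asked for a geometric reason why the other singularities have infinitely many indecomposables. We answer this question for every reduced plane curve singularity, invertible or not, by a classification theorem.

Every non-simple curve singularity $f$ is a hypersurface restriction of the disc potential $x^p+y^q+xyz$, for suitable $p,q$. We show that the one-parameter families of matrix factorizations of $f$ which come from the Fukaya category are indexed by the closed geodesics of the triangle orbifold $\mathbb{P}^1_{p,q,2}$. Morphisms between different families are counted by intersection numbers. This holds also when $f$ has wild representation type. The mechanism is that a Euclidean or hyperbolic line does not cross its image under a half-turn, whereas a great circle does.
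\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\in S=\C[[x,y]]$ be a reduced plane curve singularity. We say that $f$ is of \emph{type $(p,q)$}, where $p,q\geq3$, if
\begin{equation}\label{eq:type}
f=x^p+y^q+xy\cdot h(x,y),\qquad h\in\big(x^{\lceil p/2\rceil},\,y^{\lceil q/2\rceil},\,xy\big).
\end{equation}
Every non-simple singularity takes this form in suitable coordinates (Proposition \ref{prop:normal}). The type can be chosen as in the following table. Here $\mathbb{P}^1_{p,q,2}$ is the sphere with three orbifold points of orders $p,q,2$.

\begin{center}
\begin{tabular}{c|c|c}
\textbf{Singularity} & $(p,q)$ & $\mathbb{P}^1_{p,q,2}$\\ \hline
$D_4,\ E_6,\ E_8$ & $(3,3),\ (3,4),\ (3,5)$ & spherical\\ \hline
simple elliptic ($X_9,\ J_{10}$) & $(4,4),\ (3,6)$ & Euclidean\\ \hline
all other non-simple ones & $\frac1p+\frac1q<\frac12$ & hyperbolic
\end{tabular}
\end{center}

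In this paper we relate the closed geodesics of this orbifold to matrix factorizations of $f$.

The link is mirror symmetry. Let $X$ be the quotient of the Milnor fiber of $x^p+y^q$ by $\Z/p\times\Z/q$. It is a sphere with one puncture and two orbifold points of orders $p$ and $q$. The monodromy orbit of the singularity is the loop around the puncture. By \cite[Theorem 4.1]{CCJ}, the wrapped Fukaya category of $X$ is derived equivalent to the category of matrix factorizations of
\[W_\bL=x^p+y^q+xyz.\]
The substitution $z=h(x,y)$ turns $W_\bL$ into $f$. It therefore gives a functor from this Fukaya category to the homotopy category $\MF(f)$ of matrix factorizations of $f$ over $S$.

\begin{defn}\label{def:lag}
An object of $\MF(f)$ is \emph{Lagrangian} if it is a direct summand of $N|_{z=h}$ for some matrix factorization $N$ of $W_\bL$.
\end{defn}

We will see that these are exactly the objects annihilated by $xy$.

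\subsection{Pertinent works}
A hypersurface singularity has finitely many indecomposable matrix factorizations exactly when it is simple. This is due to Greuel--Kn\"orrer \cite{GK} for curves, and to Kn\"orrer \cite{Kn} and Buchweitz--Greuel--Schreyer \cite{BGS} in general. Among the non-simple plane curves, those of type $T_{pq}$ are tame and the rest are wild \cite{DG}; see \cite{DGK} for the tame ones.

Cho--Choa--Jeong \cite{CCJ} introduced the above restriction functor for invertible polynomials. Going through the ADE list, they found a Lagrangian for each indecomposable object. They left open the problem of explaining the theorem of \cite{BGS} geometrically.

Modules over degenerate cusps such as $W_\bL=0$ were classified by Burban--Drozd \cite{BD}. For the potential $xyz$ they were matched with curves by Cho--Jeong--Kim--Rho \cite{CJKR}. Describing objects by curves and morphisms by intersections is familiar for Fukaya categories of surfaces and for gentle algebras \cite{HKK,OPS}. These results concern the category before restriction. They do not say which curves keep their moduli after restriction, and for a simple singularity none of them can.

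\subsection{Results of the paper}
We have $\Pi:=\pi_1^{\mathrm{orb}}(X)=\langle\alpha,\beta\mid\alpha^p=\beta^q=1\rangle$, and $\alpha\beta$ is the loop around the puncture. By a \emph{closed curve} we mean a conjugacy class $w$ of infinite order in $\Pi$ which is primitive, that is, not a proper power. Let $\lambda\in\C^*$ and $r\geq1$. We think of $(\lambda,r)$ as a local system on $w$ whose holonomy is a Jordan block. To these data we attach a Lagrangian object $M(w,\lambda,r)\in\MF(f)$.

We call $w$ \emph{monodromy-free} if a taut representative of $w$ contains no loop around the puncture. The precise form is Definition \ref{def:free}.

\begin{thm}\label{thm:main}
Let $f$ be of type $(p,q)$. Consider the triples $(w,\lambda,r)$ with $w$ monodromy-free, $\lambda\in\C\setminus\{0,\pm1\}$ and $r\geq1$.
\begin{enumerate}
\item Each $M(w,\lambda,r)$ is a direct sum of one or two indecomposable objects. A given indecomposable occurs for at most two triples.
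\item All but countably many indecomposable Lagrangian objects of $\MF(f)$ occur in this way.
\item For two such triples with $w'\neq w^{\pm1}$,
\[\dim\Hom_{\MF(f)}\big(M(w,\lambda,r),M(w',\lambda',r')\big)=rr'\cdot i(w,w'),\]
where $i$ is the geometric intersection number in $X$.
\end{enumerate}
\end{thm}

Next we determine the monodromy-free curves. Imposing the relation $(\alpha\beta)^2=1$ gives the triangle group $\Delta=\pi_1^{\mathrm{orb}}(\mathbb{P}^1_{p,q,2})$.

\begin{thm}\label{thm:geo}
Let $p,q\geq3$. The quotient map $\Pi\to\Delta$ induces a bijection
\[
\frac{\{\text{monodromy-free closed curves in }X\}}{w\sim w^{-1}}\ \longrightarrow\
\frac{\{\text{primitive conjugacy classes of infinite order in }\Delta\}}{\delta\sim\delta^{-1}}.
\]
\end{thm}

In the spherical case both sides are empty. Otherwise the right side is the set of unoriented primitive closed geodesics of $\mathbb{P}^1_{p,q,2}$, where parallel geodesics are identified in the Euclidean case.

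\begin{cor}\label{cor:answer}
Every non-simple reduced plane curve singularity is of some type $(p,q)$ for which $\mathbb{P}^1_{p,q,2}$ is Euclidean or hyperbolic. Each closed geodesic of this orbifold gives, for every $r\geq1$, a one-parameter family of indecomposable matrix factorizations. Up to a countable set, these are all the indecomposables annihilated by $xy$.
\end{cor}

Thus a wild curve singularity contains a large part that can still be classified. For invertible polynomials we also show that the ADE theorem of \cite{CCJ} is sharp: every matrix factorization is Lagrangian if and only if the singularity is simple (Corollary \ref{cor:ADE}).

We do not list the countable remainder in Theorem \ref{thm:main}(2). In the simple cases it is the whole category. Floer theory enters only through the interpretation of Definition \ref{def:lag} and Remark \ref{rem:floer}; no proof below depends on it.

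\subsection{The geometric reason}
For generic holonomy, the obstruction to lifting the module of a closed curve to the singularity $f$ is a sum over the loops which the curve makes around the puncture. Fill the puncture with an orbifold point of order two. Such a loop then becomes a crossing between a lift of the curve and its image under a half-turn. Straight lines in the Euclidean or hyperbolic plane have no such crossings, while two distinct great circles always cross. So the passage from simple to non-simple singularities is the passage to a geometry in which parallel lines exist.

\subsection{Structure of the paper}
Section \ref{sec:res} treats the normal form and the restriction functor. It also reduces the problem to a lifting problem modulo $xy$, in the spirit of \cite{ADS}. Section \ref{sec:band} attaches modules to closed curves, and Section \ref{sec:hom} computes their morphisms. We prove Theorem \ref{thm:main} in Section \ref{sec:obs} and Theorem \ref{thm:geo} in Section \ref{sec:geo}.

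\section{Hypersurface restriction and reduction modulo $xy$}\label{sec:res}

Put $R=S/(f)$. We identify $\MF(f)$ with the stable category of maximal Cohen--Macaulay (MCM) $R$-modules and with the singularity category $D_{sg}(R)$ \cite{Ei,Bu}. It is a Krull--Schmidt category. Its indecomposable objects are the non-free indecomposable MCM modules.

\subsection{Normal form}

\begin{prop}\label{prop:normal}
A non-simple reduced $f$ is, in suitable coordinates, of type $(p,q)$ with $\frac1p+\frac1q\leq\frac12$. The inequality can be made strict unless $f$ is simple elliptic.
\end{prop}

\begin{proof}
Put $p=\ord f(x,0)$ and $q=\ord f(0,y)$. It suffices to make these finite and to arrange
\begin{equation}\label{eq:ord}
\ord\partial_yf(x,0)\geq\lceil p/2\rceil+1,\qquad \ord\partial_xf(0,y)\geq\lceil q/2\rceil+1.
\end{equation}
Indeed, a change $x\mapsto xu(x)$, $y\mapsto yv(y)$ with units $u,v$ then gives \eqref{eq:type}.

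We use the substitution $x\mapsto x+ay^k$ with $k\geq2$ and $a$ generic. It does not change $f$ modulo $y^2$. Give $(x,y)$ the weights $(k,1)$. After the substitution, $q$ is the weighted order of $f$, and $\ord\partial_xf(0,y)$ is at least the weighted order of $\partial_xf$.

A non-simple $f$ either has multiplicity $\mu\geq4$, or has multiplicity $3$ and lies in $(x,y^2)^3$ in some coordinates \cite[Chapter 8]{Yo}.

If $\mu\geq4$, generic coordinates give $p=q=\mu$, and \eqref{eq:ord} holds because $\mu-1\geq\lceil\mu/2\rceil+1$. Suppose $\mu=4$ and $f$ is not simple elliptic. Then we may assume that its quartic part is divisible by $x^2$ and that $p=4$. Take $k=2$. We get $q\geq5$ and $\ord\partial_xf(0,y)\geq\max(4,q-2)$, which gives \eqref{eq:ord}.

In the second case $p=3$ and $\ord\partial_yf(x,0)\geq3$. Taking $k=2$ gives type $(3,6)$. If $f$ is not simple elliptic, we may assume that its initial form for the weights $(2,1)$ is divisible by $x^2$. Take $k=3$. We get $7\leq q\leq9$ and $\ord\partial_xf(0,y)\geq\max(5,q-3)$, which gives \eqref{eq:ord}.
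\end{proof}

From now on $f$ is of type $(p,q)$, except in Corollary \ref{cor:ADE}. The element $t=xy$ is a nonzerodivisor of $R$, and
\[\Lambda:=R/tR=\C[x,y]/(xy,\ x^p+y^q)\]
does not depend on $h$.

\subsection{Lagrangian objects}

\begin{prop}\label{prop:lag}
An object $M\in\MF(f)$ is Lagrangian if and only if $xy\cdot\mathrm{id}_M=0$.
\end{prop}

\begin{proof}
Differentiating $D^2=W_\bL$ with respect to $z$ gives a null-homotopy of $xy$ on any matrix factorization of $W_\bL$. This passes to restrictions and to their summands.

Conversely, let $M$ be an MCM module which is stably annihilated by $t$, and put $U=M/tM$. In $D_{sg}(R)$ we have
\begin{equation}\label{eq:cone}
U\cong\mathrm{Cone}(t\colon M\to M)\cong M\oplus M[1].
\end{equation}
Since $U$ is a $\Lambda$-module, $U[z]$ is a finitely generated module over $\C[x,y,z]/(W_\bL)$. The element $z-h$ is regular on $U[z]$ and on $S[z]/(W_\bL)$. Hence the matrix factorization of $U[z]$ restricts to that of $U$.
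\end{proof}

For an invertible polynomial $W^T$, the construction in \cite{CCJ} uses one of the potentials $x^p+y^q+xyz$, $y^q+xyz$, $xyz$, and a polynomial $h$ with $W_\bL|_{z=h}=W^T$. Definition \ref{def:lag} makes sense for all three.

\begin{cor}\label{cor:ADE}
Every object of $\MF(W^T)$ is Lagrangian if and only if $W^T$ is simple.
\end{cor}

\begin{proof}
We first check that Proposition \ref{prop:lag} still holds. The first half of its proof is unchanged. Any $M$ is a summand of a matrix factorization $M_0$ with polynomial entries \cite{Dy}. The tensor product of $M_0$ with the factorization $(z-h)\cdot xy$ factorizes $W_\bL$, and it restricts to the cone of $xy$ on $M_0$, up to shift. If $xy$ annihilates $M$, this cone has $M\oplus M[1]$ as a summand.

For a reduced complete Gorenstein curve, the annihilator of the stable category is the conductor. This is a theorem of Wang and Esentepe \cite{Es}. So every object is Lagrangian exactly when the form $xy\,dx\,dy/dW^T$ is regular on the normalization. Give $x,y$ weights $q_1,q_2$ such that $W^T$ has weight $1$. The form is nonzero and has weight $2(q_1+q_2)-1$. It is therefore regular if and only if $q_1+q_2>\frac12$, which is the condition for $W^T$ to be simple.
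\end{proof}

\subsection{The lifting obstruction}
A map of $\Lambda$-modules is \emph{stably zero} if it factors through a free module. We write $\sHom_\Lambda$ for the quotient by such maps and $\Omega$ for the syzygy over $\Lambda$.

Let $U$ be a finite-dimensional $\Lambda$-module. Suppose that $U=\WT U/t\WT U$ for a finitely generated $S$-module $\WT U$ on which $t$ is regular. Then $f=t\zeta$ on $\WT U$ for a unique $S$-linear endomorphism $\zeta$. Let $z_U$ be the endomorphism of $U$ induced by $\zeta$.

\begin{lemma}\label{lem:lift}
There is an MCM module $M(U)$, isomorphic to $U$ in $D_{sg}(R)$, with the following properties.
\begin{enumerate}
\item If $z_U$ is stably zero, then $M(U)/tM(U)\cong U\oplus\Omega U$ up to free summands.
\item If $U$ is a summand of $M/tM$ for some MCM module $M$, then $z_U$ is stably zero.
\end{enumerate}
Moreover $\Omega^2U\cong U$ up to free summands.
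\end{lemma}

\begin{proof}
The module $\WT U$ has dimension and depth one. So it has a resolution $0\to F\xrightarrow{A}F\to\WT U\to0$ with $F$ free over $S$. Lift $\zeta$ to matrices $Z,Z'$ with $ZA=AZ'$. Then $f-tZ=AB$ for some $B$. As $A$ is injective, $BA=f-tZ'$ and $BZ=Z'B$. Therefore
\[
\begin{pmatrix}A&t\\-Z'&B\end{pmatrix}\begin{pmatrix}B&-t\\Z&A\end{pmatrix}=f\cdot\mathrm{id}.
\]
Let $M(U)$ be the cokernel of the first matrix. The row $(A,t)$ has cokernel $U$ and kernel $\{(tv,-Av)\}$. The second row sends $(tv,-Av)$ to $-fv$. We obtain an exact sequence
\begin{equation}\label{eq:approx}
0\to F/fF\to M(U)\to U\to0,
\end{equation}
so $M(U)\cong U$ in $D_{sg}(R)$.

Modulo $t$, the pair $(A,B)$ is a matrix factorization of $f$ over $S/(t)$ with $\coker A=U$. Hence $\coker B$ is a syzygy of $U$, and $U$ is a syzygy of $\coker B$. The first matrix becomes triangular modulo $t$, which gives an exact sequence
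\[0\to\coker B\to M(U)/tM(U)\to U\to0.\]
Up to sign it is the pushout of $0\to\coker B\to F\otimes\Lambda\to U\to0$ along $Z'$, or equivalently the pullback along $z_U$. So it splits if and only if $z_U$ is stably zero. This proves (1).

In the situation of (2), the projection $M\to U$ lifts through \eqref{eq:approx}, because $\mathrm{Ext}^1_R(M,R)=0$. Reduce the lift modulo $t$ and restrict it to the summand $U$. This is a splitting.
\end{proof}

\section{Closed curves in the Milnor fiber quotient and band modules}\label{sec:band}

\subsection{The planar tree}
Join the two orbifold points of $X$ by an arc. Its preimage in the universal cover $\WT X$ is a planar tree $T$. The edges of $T$ are the elements $g\in\Pi$, and the endpoints of $g$ are the cosets $g\langle\alpha\rangle$ and $g\langle\beta\rangle$. The cyclic order at these vertices is given by right multiplication by $\alpha$ and by $\beta$, respectively. The group $\Pi$ acts on the left.

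An element $w$ of infinite order translates a unique oriented line $L_w\subset T$, its axis. If two axes are different, their intersection is compact. Put $c=(\alpha\beta)^{-1}$. Its axis consists of the edges
\[\ldots,\ \alpha\beta,\ \alpha,\ 1,\ \beta^{-1},\ \beta^{-1}\alpha^{-1},\ \ldots\]
We call the translates of this line \emph{faces}. They bound the components of $\WT X\setminus T$. Two cyclically adjacent edges lie on exactly one face, and the stabilizer of a face is generated by a conjugate of $c$.

Two different axes $L_1,L_2$ \emph{cross} if they meet and their four ends alternate around the intersection. Suppose they share a path of positive length. Consider an endpoint of this path, and let $m$ be the common edge there. We call this endpoint \emph{positive} if the cyclic order is $(m,L_2,L_1)$, and \emph{negative} if it is $(m,L_1,L_2)$. The lines cross if and only if the two endpoints have the same sign.

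For closed curves $w'\neq w^{\pm1}$, the intersection number $i(w,w')$ is the number of double cosets $\langle w'\rangle\gamma\langle w\rangle$ such that $\gamma L_w$ crosses $L_{w'}$.

\begin{defn}\label{def:free}
A closed curve $w$ is \emph{monodromy-free} if $L_w$ is not a face, and $\gamma L_w$ does not cross $L_w$ for any conjugate $\gamma$ of $c$.
\end{defn}

\subsection{Band modules}
Up to cyclic permutation, a closed curve has a unique expression
\[w=\alpha^{i_1}\beta^{-j_1}\cdots\alpha^{i_k}\beta^{-j_k},\qquad 0<i_\nu<p,\quad0<j_\nu<q.\]
Let $(\omega_s)_{s\in\Z}$ be the sequence of letters with period $x^{i_1}y^{j_1}\cdots x^{i_k}y^{j_k}$, and let $n$ be the length of this period. On $\WT V=\bigoplus_{s\in\Z}\C[[t]]e_s$ define
\[
\begin{array}{lll}
xe_s=e_{s+1},& ye_{s+1}=te_s&\text{if }\omega_s=x,\\
xe_s=te_{s+1},& ye_{s+1}=e_s&\text{if }\omega_s=y.
\end{array}
\]
Then $xy=yx=t$. The shift $\sigma e_s=e_{s+n}$ commutes with $x$ and $y$. Any $p$ consecutive letters include a $y$, and any $q$ consecutive letters include an $x$. So $x^p$ and $y^q$ are divisible by $t$, and $V=\WT V/t\WT V$ is a $\Lambda$-module.

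Let $\sigma$ act on $\C^r$ by the Jordan block $J$ with eigenvalue $\lambda$. Define
\[U(w,\lambda,r)=V\otimes_{\C[\sigma^{\pm1}]}\C^r,\qquad M(w,\lambda,r)=M\big(U(w,\lambda,r)\big).\]
Here Lemma \ref{lem:lift} is applied with $\WT U=\WT V\otimes_{\C[\sigma^{\pm1}]}\C^r$. By Proposition \ref{prop:lag}, $M(w,\lambda,r)$ is Lagrangian.

Since $\zeta=x^p/t+y^q/t+h$, the obstruction $z_U$ is induced by the endomorphism
\begin{equation}\label{eq:z}
z_V=z'+z''+h
\end{equation}
of $V$, where:
\begin{itemize}
\item $z'e_s=e_{s+p}$ if exactly one of $\omega_s,\ldots,\omega_{s+p-1}$ is $y$, and $z'e_s=0$ otherwise;
\item $z''e_{s+q}=e_s$ if exactly one of $\omega_s,\ldots,\omega_{s+q-1}$ is $x$, and $z''e_{s+q}=0$ otherwise.
\end{itemize}

The algebra $\Lambda$ is local and self-injective. So its non-free indecomposable modules are modules over $\Lambda/\mathrm{soc}\,\Lambda=\C[x,y]/(xy,x^p,y^q)$, and the following classification applies.

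\begin{thm}[\cite{GP,BR}]\label{thm:GP}
The band modules $U(w,\lambda,r)$ are indecomposable, non-free and pairwise non-isomorphic. The remaining finite-dimensional indecomposable $\Lambda$-modules, namely $\Lambda$ and the string modules, form a countable set.
\end{thm}

We also need the syzygy of a band module. The generators of $U(w,\lambda,r)$ sit at the starting points of the runs of $x$. Two consecutive generators $e,e'$ satisfy a relation $x^ie-y^je'$. Inside the free cover, $x^{p-i}$ and $y^{q-j}$ carry this relation to the socles of $\Lambda e$ and $\Lambda e'$. So the kernel is a band module with the complementary runs in reverse order:
\begin{equation}\label{eq:omega}
\Omega U(w,\lambda,r)\cong U(w^{-1},\lambda',r)\quad\text{for some }\lambda'\in\C^*.
\end{equation}

\begin{remark}\label{rem:floer}
In \cite[Section 4]{CCJ} the arc $K\subset X$ separating the orbifold points is sent to the structure sheaf of the $z$-axis. The module $U(w,\lambda,r)[z]$ is an iterated extension of $nr$ copies of this sheaf, glued according to the word of $w$. This is the pattern in which one assembles the curve $w$ from copies of $K$ by surgery. We use this picture only as motivation for the terminology.
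\end{remark}

\subsection{Placing the module on the tree}
Put $g_0=1$. Set $g_{s+1}=g_s\alpha$ if $\omega_s=x$, and $g_{s+1}=g_s\beta^{-1}$ if $\omega_s=y$. The $g_s$ are distinct, and $g_{s+n}=wg_s$. We place $e_s$ on the edge $g_s$. Then $V$ becomes the module $V(L_w)$, where $V(L)$ is defined for any oriented line $L$ as follows.

At each vertex of $L$ take an arc in the cyclic order. At an $\alpha$-vertex it runs from the incoming edge to the outgoing edge. At a $\beta$-vertex it runs from the outgoing edge to the incoming edge. The edges lying in these closed arcs form a basis of $V(L)$. The element $x$ moves one step forward along the arcs at $\alpha$-vertices, and $y$ does so at $\beta$-vertices. We call these steps \emph{arrows}. Reversing $L$ replaces each arc by the complementary arc.

\section{Morphisms and intersections}\label{sec:hom}

The coefficient of $x^p$ is a Frobenius form on $\Lambda$. By Higman's criterion, the stably zero maps between band modules are the \emph{transfers}
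\begin{equation}\label{eq:tr}
\Tr(\psi)=\sum_{a=1}^{p-1}x^a\psi x^{p-a}-\sum_{b=1}^{q-1}y^b\psi y^{q-b}
\end{equation}
of $\C$-linear maps $\psi$. We compute on the tree first. This is a stable version of the calculus of graph maps \cite{Kr}.

\subsection{Two lines}
Let $L_1,L_2$ be oriented axes which are different as lines. Let $H(L_1,L_2)$ be the space of linear maps $V(L_1)\to V(L_2)$ sending each edge to a multiple of itself. It is the space of functions on the finite set of common basis edges, and $\Tr$ preserves it. Let $E(L_1,L_2)$ be the space of $\Lambda$-linear elements modulo $\Tr H(L_1,L_2)$.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item If the lines do not cross, then $E(L_1,L_2)=0$.
\item If they cross, then $E(L_1,L_2)$ has dimension $1$ for one orientation of $L_1$ and vanishes for the other.
\item Suppose they cross. If they share a path in opposite directions, suppose also that its endpoints are negative. Then any nonzero $\Lambda$-linear element with nonnegative entries is nonzero in $E(L_1,L_2)$.
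\end{enumerate}
\end{lemma}

\begin{proof}
Connect the common basis edges by the arrows that belong to both modules. Call a connected component \emph{good} if no further arrow of $V(L_1)$ enters it and no further arrow of $V(L_2)$ leaves it. Call it \emph{bad} otherwise. Writing out commutation with $x$ and $y$ shows that the indicator functions of the good components form a basis of the $\Lambda$-linear elements.

At a common vertex let $I_1=[a_1,b_1]$ and $I_2=[a_2,b_2]$ be the two arcs. Let $\psi$ be the indicator of an edge $m$ at this vertex. The sum in \eqref{eq:tr} which belongs to this vertex is the indicator of the set of edges that precede $m$ in $I_1$ and follow $m$ in $I_2$. It is nonzero only if $I_1\cap I_2$ consists of two pieces $[a_1,b_2]$ and $[a_2,b_1]$, and $m$ lies in the second. In that case it is the indicator of the first piece.

We now distinguish four cases.

\emph{The lines are disjoint.} There is at most one common basis edge. It is interior to an arc of $L_1$, so it is bad and $E=0$.

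\emph{The lines meet in one vertex.} The four endpoints of $I_1,I_2$ are distinct. Suppose the lines do not cross. If the arcs are disjoint or nested, there is no good component. Otherwise they meet in two pieces, and the indicator of the good piece is a transfer. Suppose the lines cross. Then $I_1\cap I_2$ is connected, so all transfers vanish. It is good exactly when $a_1\in I_2$, which holds for one of the two orientations of $L_1$.

\emph{The lines share a path, in the same direction.} The arcs agree at the inner vertices of the path and are nested at its endpoints. So there is one component, and all transfers vanish. Consider an endpoint, with common edge $m$. If both arcs start at $m$, goodness requires $I_1$ to be the longer one. If both end at $m$, it requires $I_2$ to be the longer one. In either case this says that the endpoint is positive. So $E=\C$ if both endpoints are positive, and $E=0$ otherwise.

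\emph{The lines share a path, in opposite directions.} The arcs are complementary at the inner vertices. So each edge of the path is a component, and these components are alternately good and bad. At an endpoint there is one more component if the two arcs there cover the circle.

Suppose the common edge $m$ at an endpoint is good, so $m=a_1=b_2$. Then the extra component is bad, and it exists exactly when the endpoint is positive. Suppose instead that $m=b_1=a_2$ is bad. Then the extra component is good, and it exists exactly when the endpoint is negative.

Thus the components form an alternating chain. It terminates in a bad component at a positive endpoint and in a good one at a negative endpoint. The transfer of an edge in a good component is zero. The transfer of an inner bad edge is the difference of its two neighbours in the chain. The transfer of an edge in a terminal bad component is its single neighbour, up to sign. So $E=0$ unless both endpoints are negative. If both are negative, the sum of the coefficients of the good components identifies $E$ with $\C$.

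Reversing $L_1$ exchanges the last two cases and keeps the signs. All three claims follow.
\end{proof}

\subsection{Two closed curves}
Let $U=U(w,\lambda,r)$ and $U'=U(w',\lambda',r')$. Primes refer to the data of $U'$. We give the elementary map $\varepsilon\colon e_s\mapsto e'_{s'}$ the \emph{degree} $g'_{s'}g_s^{-1}\in\Pi$.

For $B\colon\C^r\to\C^{r'}$, let $\varepsilon\otimes B\colon U\to U'$ send $e_s\otimes v$ to $e'_{s'}\otimes Bv$, and kill $e_u\otimes\C^r$ for $u\not\equiv s \pmod n$. Then
\begin{equation}\label{eq:shift}
(\sigma'^a\varepsilon\sigma^b)\otimes B=\varepsilon\otimes J'^aBJ^b,\qquad \Tr(\varepsilon\otimes B)=\Tr(\varepsilon)\otimes B.
\end{equation}
Hence $\Hom_\C(U,U')$ is a direct sum over the double cosets $\langle w'\rangle\gamma\langle w\rangle$ of degrees.

The transfer preserves degrees because $\alpha^p=\beta^q=1$. If $\phi$ has degree $\gamma$, then $x\phi-\phi x$ involves only pairs with $g'_{s'}=\gamma g_s\alpha$, and such a pair determines $\gamma$. The same holds for $y$. So a map is $\Lambda$-linear if and only if all its components are, and $\sHom_\Lambda(U,U')$ also splits over the double cosets.

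Suppose $\gamma L_w\neq L_{w'}$ as lines. Then the elements $w'^a\gamma w^b$ are all different. The summand of this double coset is therefore
\begin{equation}\label{eq:summand}
E(\gamma L_w,L_{w'})\otimes\Hom(\C^r,\C^{r'}).
\end{equation}
Combining this with \eqref{eq:omega} and Lemma \ref{lem:lines}, we obtain the following.

\begin{cor}\label{cor:int}
If $w'\neq w^{\pm1}$ as conjugacy classes, then $\dim\sHom_\Lambda(U\oplus\Omega U,U')=rr'\cdot i(w,w')$.
\end{cor}

\section{Monodromy loops as the obstruction to lifting}\label{sec:obs}

Fix $w$, and write $L=L_w$ and $U=U(w,\lambda,r)$. An entry of $z'$ goes from an edge $g$ to an edge $g\alpha^a\beta^{-1}\alpha^{p-1-a}$. An entry of $z''$ goes from $g$ to $g\beta^b\alpha^{-1}\beta^{q-1-b}$. So every entry of $z'+z''$ has a degree conjugate to the monodromy loop $c$. The entries of $h$ have degrees of finite order. We write $z_\gamma$ for the component of $z_V$ of degree $\gamma$. It is $\Lambda$-linear.

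\subsection{The term $h$}

\begin{lemma}\label{lem:h}
If $\lambda\neq\pm1$, then multiplication by $h$ is stably zero on $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:type} and the symmetry between $x$ and $y$, it is enough to treat $x^k$ for $p/2\leq k<p$. This map is a sum of terms $\phi\otimes\mathrm{id}$, one for each run of $x$ of length $i\geq k$ in a period. If the run starts at $e_s$, then $\phi$ sends $e_{s+a}$ to $e_{s+a+k}$ for $0\leq a\leq i-k$. It is $\Lambda$-linear of degree $\gamma=g_s\alpha^kg_s^{-1}$.

If $i+k>p$, then $\phi$ is the transfer of $e_{s+i}\mapsto e_{s+i+k-p}$.

Otherwise $i=k=p/2$. Then $\gamma$ is an involution which exchanges two consecutive edges of $L$. Suppose $\gamma L\neq L$. Then $\gamma$ exchanges the two lines and the two endpoints of their common path. So these endpoints have opposite signs, and Lemma \ref{lem:lines}(1) applies.

Suppose $\gamma L=L$ as lines. Then $\gamma w\gamma^{-1}=w^{-1}$. The last case in the proof of Lemma \ref{lem:lines} applies, now with an infinite chain. Any two good edges differ by a transfer. In particular this holds for $\phi$ and $\sigma^{-1}\phi\sigma^{-1}$. By \eqref{eq:shift}, the map $\phi\otimes(B-J^{-1}BJ^{-1})$ is stably zero for every $B$. The operator $B\mapsto B-J^{-1}BJ^{-1}$ has the single eigenvalue $1-\lambda^{-2}\neq0$, so it is onto.
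\end{proof}

\subsection{The terms $z'$ and $z''$}

\begin{lemma}\label{lem:loop}
Suppose that $L$ crosses its translate by some conjugate of $c$. Then there is a conjugate $\gamma$ of $c$ such that $\gamma L\neq L$ and $z_\gamma\neq0$ in $E(\gamma L,L)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the face stabilized by the given conjugate. Both generators of its stabilizer translate $\Phi$ by two edges, and both move $L$ to a line which crosses $L$. The intersection $L\cap\Phi$ has at least two edges. Otherwise $L$ and its translate would have disjoint projections to $\Phi$, and would be disjoint.

So $L$ passes through two cyclically adjacent edges of $\Phi$. This corresponds to a run of $y$ of length $1$ or $q-1$, or to a run of $x$ of length $1$ or $p-1$. If $L\cap\Phi$ has at least three edges, one of these runs has length $p-1$ or $q-1$, and we choose that one. By symmetry we may assume that the chosen run consists of $y$'s. Let it start at $e_s$, and put $g=g_s$.

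\emph{(a) The run has length $q-1$.} Then $z''e_{s+q-1}=e_{s-1}$. This entry has degree $\gamma=g\alpha^{-1}\beta^{-1}g^{-1}$, which generates the stabilizer of $\Phi$.

\emph{(b) The run has length $1$.} Put $\gamma=g\beta^{-1}\alpha^{-1}g^{-1}$, which again generates the stabilizer of $\Phi$. Let $i$ and $i'$ be the lengths of the preceding and the following run of $x$. Give the edge $g\beta^{-1}\alpha^a$ the number $a\in\Z/p$. At the vertex $g\beta^{-1}\langle\alpha\rangle$, the arc of $L$ is $[0,i']$ and the arc of $\gamma L$ is $[-1-i,-1]$. Since the lines cross, these arcs are not disjoint. So $i+i'\geq p-1$. It follows that $z'e_{s-i}=e_{s-i+p}$, and this entry has degree $\gamma$.

In both cases $z_\gamma$ is nonzero and has nonnegative entries. We apply Lemma \ref{lem:lines}(3) with $L_1=\gamma L$ and $L_2=L$.

If $L\cap\Phi$ has at least three edges, the lines share a path in the same direction, and we are done. If it has two edges, then $L\cap\Phi$ and $\gamma L\cap\Phi$ meet in one vertex $v$. The edges of $L_1$ and $L_2$ on $\Phi$ at $v$ are $g\alpha^{-1}$ and $g$ in case (a). They are $g\beta^{-1}\alpha^{-1}$ and $g\beta^{-1}$ in case (b). In both cases the edge of $L_1$ immediately precedes that of $L_2$. So if the lines share a path, then $v$ is a negative endpoint of it. The other endpoint is negative too, because the lines cross.
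\end{proof}

\begin{prop}\label{prop:obs}
\begin{enumerate}
\item If $w$ is monodromy-free and $\lambda\neq\pm1$, then $z_U$ is stably zero.
\item If $w$ is not monodromy-free, there is a finite set $\Sigma_w\subset\C^*$ such that $z_U$ is not stably zero for any $\lambda\notin\Sigma_w$ and any $r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $L$ is not a face, no conjugate of $c$ preserves $L$. By Lemma \ref{lem:lines}(1), every component of $z'+z''$ is a transfer. Now use \eqref{eq:z} and Lemma \ref{lem:h}.

(2) Suppose first that $L$ is a face. Then the period of $\omega$ is $xy^{q-1}$ or $x^{p-1}y$, and $z_V=\sigma^{\mp1}+h$. So $z_U$ is invertible. It is not stably zero, because $U$ is not free.

Otherwise take $\gamma$ from Lemma \ref{lem:loop}. By \eqref{eq:shift} and \eqref{eq:summand}, the component of $z_U$ in the summand of $\langle w\rangle\gamma\langle w\rangle$ is the finite sum
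\[\sum_{a\in\Z}[\sigma^{-a}z_{w^a\gamma}]\otimes J^a\ \in\ E(\gamma L,L)\otimes\mathrm{End}(\C^r).\]
Identify $E(\gamma L,L)$ with $\C$. The sum becomes $P(J)$, where $P$ is a Laurent polynomial independent of $\lambda$ and $r$. Its constant term is $[z_\gamma]\neq0$. Let $\Sigma_w$ be the set of roots of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) Let $U=U(w,\lambda,r)$ for one of the given triples. By Proposition \ref{prop:obs} and Lemma \ref{lem:lift}, $M(U)/tM(U)$ has exactly two non-free indecomposable summands, $U$ and $\Omega U$. A non-free MCM module stays non-free modulo $t$. So $M(U)$ has one or two non-free indecomposable summands, and the reduction of each contains $U$ or $\Omega U$.

Suppose that such a summand also occurs for a second triple, with band module $U'$. Since $\Omega^2$ fixes $U$ and $U'$, we get $U'\cong U$ or $U'\cong\Omega U$. By Theorem \ref{thm:GP}, this leaves at most two triples.

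(2) Let $M$ be indecomposable and Lagrangian. By \eqref{eq:cone}, there is an indecomposable summand $U$ of $M/tM$ such that $M$ is a summand of $U$ in $D_{sg}(R)$. If $U$ is a band module, then $z_U$ is stably zero by Lemma \ref{lem:lift}(2). So either $U$ comes from one of the given triples, or it is one of the following:
\begin{itemize}
\item a string module;
\item a band module with $w$ monodromy-free and $\lambda=\pm1$;
\item a band module with $w$ not monodromy-free and $\lambda\in\Sigma_w$.
\end{itemize}
This list is countable, and each of its members has finitely many indecomposable summands in $D_{sg}(R)$.

(3) For an MCM module $M$, the space $\Hom_{D_{sg}(R)}(M,U')$ is $\Hom_R(M,U')$ modulo the maps which factor through free $R$-modules. Every map from $M$ to a free $\Lambda$-module lifts to a free $R$-module, because $\mathrm{Ext}^1_R(M,R)=0$. So this space is $\sHom_\Lambda(M/tM,U')$. Take $M=M(U)$ and apply Corollary \ref{cor:int}. \qed

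\section{Monodromy-free curves and closed geodesics}\label{sec:geo}

In this section we prove Theorem \ref{thm:geo}. Related codings of geodesics on triangle orbifolds by words in two letters are given in \cite{DP}; we do not use them.

\subsection{A cone metric}
Put
\[\theta=\min\Big(\pi,\ 2\pi\big(1-\tfrac1p-\tfrac1q\big)\Big).\]
A triangle with angles $\pi/p,\ \pi/q,\ \theta/2$ is hyperbolic if $\frac1p+\frac1q<\frac12$, and Euclidean otherwise. Its double, with the third vertex removed, is a model of $X$.

Let $Y$ be the metric completion of $\WT X$. It has one additional point for each face, which we call a \emph{branch point}. The link of a branch point is a line $\R$. The stabilizer of the branch point is generated by a conjugate of $c$, which translates this line by $\theta$. The links of the other vertices are circles of length $2\pi$.

So $Y$ is a complete CAT(0) triangle complex \cite[Chapter II.5]{BH}, and $\Pi$ acts by semisimple isometries \cite{Br}. Let $w$ be a closed curve such that $L=L_w$ is not a face. Then $w$ has no fixed point in $Y$. Hence it translates a geodesic line $A\subset Y$, and the union of all such lines is closed \cite[Chapter II.6]{BH}. At a branch point $b\in A$, the two directions of $A$ have a distance $\varphi_b\geq\pi$ in the link. We push $A$ off the branch points along small circular arcs, and obtain a $w$-invariant curve $A^\circ\subset\WT X$.

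We use the following test for crossings. Let $C,C'\subset\WT X$ be $w$-invariant lifts of loops representing $w$, and let $\gamma L\neq L$. Then $\gamma L$ crosses $L$ if and only if $C$ and $\gamma C'$ have odd intersection number. Indeed, $C$ and $C'$ are equivariantly homotopic to $L$ inside a $w$-cocompact set. That set meets its $\gamma$-translate in a compact set, since the action on $\WT X$ is proper and $\gamma L\neq L$.

\begin{lemma}\label{lem:angle}
If $w$ is monodromy-free, then $\varphi_b\leq\theta$ at every branch point $b\in A$.
\end{lemma}

\begin{proof}
Suppose $\varphi_b>\theta$. Let $A$ have the directions $0$ and $\varphi_b$ at $b$. For a suitable generator $\gamma$ of the stabilizer of $b$, the line $\gamma A$ has the directions $\theta$ and $\varphi_b+\theta$. These four directions are distinct and alternate. Two geodesics of $Y$ have connected intersection, so $A\cap\gamma A=\{b\}$. Push the two lines off with different small radii. The resulting curves cross exactly once, so $\gamma L$ crosses $L$.
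\end{proof}

\subsection{The spherical case}
Here $\theta<\pi$, and $Y$ is flat away from the branch points. Suppose $w$ is monodromy-free. By Lemma \ref{lem:angle}, every line translated by $w$ avoids the branch points. By periodicity it stays at positive distance from them, so the nearby parallel lines are translated by $w$ as well. The union of these lines is then open and closed. So it is all of $Y$, and it contains a branch point. This is a contradiction.

Hence there are no monodromy-free curves. Since $\Delta$ is finite, Theorem \ref{thm:geo} holds in this case.

\subsection{The Euclidean and hyperbolic cases}
Now $\theta=\pi$. Let $\mathbb{H}$ be the universal cover of $\mathbb{P}^1_{p,q,2}$, which is the Euclidean or the hyperbolic plane. We call the lifts of the third orbifold point \emph{marked points}. The half-turn about a marked point belongs to $\Delta$.

There is an equivariant developing map $d\colon Y\to\mathbb{H}$. It sends branch points to marked points. On $\WT X$ it is a locally isometric covering of the complement of the marked points.

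\subsubsection*{From geodesics to curves}
Let $\delta\in\Delta$ be primitive of infinite order, and let $\ell\subset\mathbb{H}$ be a line which it translates. Choose $\epsilon>0$ such that every marked point off $\ell$ has distance at least $2\epsilon$ from $\ell$. Let $\ell_\epsilon$ be the equidistant curve at distance $\epsilon$ on one side of $\ell$. Then $\ell_\epsilon/\langle\delta\rangle$ is a loop in $X$. Its class $w_\delta$ maps to the class of $\delta$. In particular $w_\delta$ is primitive and of infinite order, and its axis is not a face.

Let $\iota$ be the half-turn about a marked point. If this point is on $\ell$, then $\iota\ell_\epsilon$ lies on the other side of $\ell$. If not, then $\ell$ and $\iota\ell$ have a common perpendicular of length at least $4\epsilon$. In both cases
\[\ell_\epsilon\cap\iota\ell_\epsilon=\emptyset.\]
So a lift of $\ell_\epsilon$ to $\WT X$ is disjoint from its translates by the conjugates of $c$. Hence $w_\delta$ is monodromy-free.

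Up to inversion, $w_\delta$ does not depend on the choices. If $\ell$ has no marked point, the two sides give homotopic loops. If it has one, a half-turn exchanges the two sides. In the hyperbolic case $\ell$ is unique. In the Euclidean case we can also move $\ell$ parallel to itself. The parallels through marked points form a discrete family, and we have just seen that passing one of them at most inverts $w_\delta$.

We have constructed a right inverse of the map in Theorem \ref{thm:geo}. It remains to show that every monodromy-free curve has the form $w_\delta$.

\subsubsection*{From curves to geodesics}
Let $w$ be monodromy-free. By Lemma \ref{lem:angle}, $\varphi_b=\pi$ at every branch point of $A$. So $d$ maps $A$ isometrically onto a line $\ell$, which is translated by the image $\delta$ of $w$.

Suppose $A$ contains branch points. List them in order as $b_k$, $k\in\Z$. Their images are all the marked points of $\ell$. Let $s_k=\pm1$ record the side of $\ell$ on which $d(A^\circ)$ passes $d(b_k)$. This sequence is periodic.

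We claim that it is constant. If not, choose a maximal constant block of the smallest length $m$, and let $k$ be its last index. Then
\begin{equation}\label{eq:signs}
s_{k+i}=-s_{k-i}\quad(0<i<m),\qquad s_{k+m}=s_{k-m}=-s_k.
\end{equation}
Let $\gamma$ be the generator of the stabilizer of $b_k$ which takes the backward direction of $A$ to the forward direction. It covers the half-turn about $d(b_k)$. This half-turn exchanges $d(b_{k-i})$ with $d(b_{k+i})$, and exchanges the sides of $\ell$. So $\gamma A$ runs along $A$ from $b_k$ onward, and it continues to do so past $b_{k+i}$ exactly when $s_{k+i}=-s_{k-i}$. By \eqref{eq:signs},
\[A\cap\gamma A=[b_k,b_{k+m}].\]

At $b_k$ the curve $A^\circ$ leaves this segment to the side $s_k$, and $\gamma A^\circ$ leaves it to the side $-s_k$. At $b_{k+m}$ the curve $A^\circ$ leaves to the side $-s_k$, and $\gamma A^\circ$ leaves to the side $s_k$. So the intersection number is odd, and $\gamma L$ crosses $L$. This contradiction proves the claim.

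Thus $d(A^\circ)$ passes all marked points of $\ell$ on the same side. It follows that $w$ is represented by the loop $\ell_\epsilon/\langle\delta\rangle$. This also holds if $A$ has no branch point.

Finally, a proper root of $\delta$ in $\Delta$ would preserve $\ell_\epsilon$ and give a proper root of $w$. So $\delta$ is primitive and $w=w_\delta$. This completes the proof of Theorem \ref{thm:geo}. \qed

\medskip

Corollary \ref{cor:answer} follows from Proposition \ref{prop:normal} and Theorems \ref{thm:main} and \ref{thm:geo}.

\begin{thebibliography}{CJKR}

\bibitem[ADS]{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993).

\bibitem[Br]{Br} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

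\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Amer. Math. Soc., 2021.

\bibitem[BGS]{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).

\bibitem[BD]{BD} I. Burban and Yu. Drozd, \emph{Maximal Cohen--Macaulay modules over non-isolated surface singularities and matrix problems}, arXiv:1002.3042.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem[CCJ]{CCJ} C.-H. Cho, D. Choa and W. Jeong, \emph{Berglund--H\"ubsch mirrors of invertible curve singularities via Floer theory}, arXiv:2410.14678.

\bibitem[CJKR]{CJKR} C.-H. Cho, W. Jeong, K. Kim and K. Rho, \emph{Homological mirror symmetry of indecomposable Cohen--Macaulay modules for some degenerate cusp singularities}, arXiv:2205.02469.

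\bibitem[DP]{DP} P. Dehornoy and T. Pinsky, \emph{Coding of geodesics and Lorenz-like templates for some geodesic flows}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem[DG]{DG} Yu. Drozd and G.-M. Greuel, \emph{Cohen--Macaulay module type}, Compositio Math. 89 (1993).

\bibitem[DGK]{DGK} Yu. Drozd, G.-M. Greuel and I. Kashuba, \emph{On Cohen--Macaulay modules over surface singularities}, arXiv:math/0202158.

\bibitem[Dy]{Dy} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Es]{Es} \"O. Esentepe, \emph{The cohomology annihilator of a curve singularity}, arXiv:1807.05471.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys 23 (1968).

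\bibitem[GK]{GK} G.-M. Greuel and H. Kn\"orrer, \emph{Einfache Kurvensingularit\"aten und torsionsfreie Moduln}, Math. Ann. 270 (1985).

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, arXiv:1409.8611.

\bibitem[Kn]{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem[Kr]{Kr} H. Krause, \emph{Maps between tree and band modules}, J. Algebra 137 (1991).

\bibitem[OPS]{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem[Yo]{Yo} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, 1990.

\end{thebibliography}

\end{document}
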